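# A short proof of strictification for weakly stable weak identity types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bocquet proved that every category with families with weakly stable weak identity types receives a trivial fibration from one with strictly stable weak identity types. The hard part of his proof is the construction of generic contexts, which uses dependently typed unification. We obtain them from a single variable-elimination loop on untyped trees. The context is read off when the loop stops. It is stable under substitution because substitution does not change the input of the loop. The proof is self-contained and constructive.

## 1. Introduction

We give a new proof of the following theorem. The definitions are recalled in Section 2.

**Theorem** (Bocquet [2, Theorem 3]). *Let $\mathcal C$ be a category with families (CwF) with weakly stable weak identity types. Then there are a CwF $\mathcal D$ with stable weak identity types and a trivial fibration $F:\mathcal D\to\mathcal C$ that weakly preserves identity types.*

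As in [2], there is no further hypothesis on $\mathcal C$, the CwF $\mathcal D$ is contextual, and neither excluded middle nor choice is used.

**Previous results.** Hofmann [5] strictified models of extensional type theory. Lumsdaine and Warren [7] strictified weakly stable type formers when the base category has finite products and certain dependent exponentials. Bocquet removed that hypothesis for type formers with weak computation rules. Recent strictification results concern other settings: [1] treats morphisms and set-valued models of generalized algebraic theories, and [8] assumes a universe. I know of no earlier proof of the Theorem other than Bocquet's.

**What is new.** We keep Bocquet's strategy, which is to replace $\mathcal C$ by a model without equations and to evaluate the eliminator in generic contexts. He constructs these contexts in three stages [2, Section 4]:

1. He proves a dependently typed unification theorem by nested induction. It rests on a strengthening lemma and on an instantiation lemma that reorders contexts.
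2. He builds most general generalizations by a mutual induction on substitutions, types and terms, which calls the unification theorem and maintains a universal property.
3. He proves by a further induction that this construction is strictly natural.

Lemma 3 below replaces all three stages. The new observation is that *the intermediate steps need not be well typed*. In a first-order expression, the type expected at a position depends only on what stands to its left. So once the typing equations hold, the variables form a context in their order of first occurrence. There is then no need to maintain contexts, to construct most general unifiers, or to check naturality case by case.

We also build $\mathcal D$ directly from trees, which removes the need for cell complexes and their normalization theorem. No result of [2] is used.

**Borrowed techniques.** The term model is Cartmell's [3]; see Palmgren [9] for the case without equations. We interpret it by Streicher's method of partial interpretation [11]. The definition of $\mathsf{Id}$ follows the local universes idea [7]. Lemma 3 combines the abstraction of maximal free subexpressions [6] with Robinson's elimination step [10], in the manner of principal type inference [4, 12]. Everything we need from these techniques is proved below.

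## 2. Identity types

Morphisms of CwFs are strict. We use named variables in any CwF and leave weakening implicit. Thus, if $Q(y)$ is a type over $G.(y:B)$ and $u:B$ is a term over $G$, then $Q(u)$ is a type over $G$. A substitution into $G$ also acts on types and terms over extensions of $G$, fixing the extra variables.

A morphism $F:\mathcal D\to\mathcal C$ is a **trivial fibration** if every type over $F\Gamma$ has a chosen lift to a type over $\Gamma$, and every term of $FA$ has a chosen lift to a term of $A$.

Let $a:A$ be a term over an object $G$. A **based family** on $(G,A,a)$ is a type $I(y)$ over $G.(y:A)$ with a term $r:I(a)$. Suppose that a based family $(I_{G,A,a},r_{G,A,a})$ has been chosen on every triple. For terms $u,v:B$ over $G$, write
$$u\rightsquigarrow v\quad\text{for the type}\quad I_{G,B,u}(v).$$
A based family $(I,r)$ on $(G,A,a)$ **has path induction** if, for every type $P(y,p)$ over $G.(y:A).(p:I(y))$ and every term $d:P(a,r)$ over $G$, we are given a term $j(y,p):P(y,p)$ and a term of $d\rightsquigarrow j(a,r)$.

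In this language, the definitions of [2] are as follows.

* **Weakly stable weak identity types** consist of a chosen based family on every $(G,A,a)$, together with path induction for its reindexing along every morphism $H\to G$.
* **Stable weak identity types** consist of types $\mathsf{Id}(A,a,b)$, terms $\mathsf{refl}(A,a):\mathsf{Id}(A,a,a)$ and, for each type $P(y,p)$ with $y:A$ and $p:\mathsf{Id}(A,a,y)$ and each $d:P(a,\mathsf{refl})$, terms
$$J(y,p):P(y,p),\qquad \beta:\mathsf{Id}\big(P(a,\mathsf{refl}),\,J(a,\mathsf{refl}),\,d\big).\tag{1}$$
All four operations must commute with substitution.
* $F$ **weakly preserves** identity types if, for every $(\Gamma,A,a)$, the map $I_{F\Gamma,FA,Fa}(y)\to F(\mathsf{Id}(A,a,y))$ obtained by path induction from $F(\mathsf{refl}(A,a))$ is an equivalence over $F\Gamma.FA$. That is, it has a homotopy inverse.

From now on $\mathcal C$ has weakly stable weak identity types. Path induction with a type $Q(y)$ that does not depend on $p$ gives **transport**: from terms of $u\rightsquigarrow v$ and of $Q(u)$ we obtain a term of $Q(v)$.

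**Lemma 1.** *Let $(I,r)$ and $(I',r')$ be based families on $(G,A,a)$ in $\mathcal C$, both with path induction. The map $f(y,p):I'(y)$, for $p:I(y)$, obtained by path induction from $r'$ is an equivalence over $G.A$.*

*Proof.* Define $g(y,p'):I(y)$ symmetrically. We have terms of $r\rightsquigarrow g(a,r')$ and of $r'\rightsquigarrow f(a,r)$.

Let $M(y,p,q)$, with $q:I(y)$, be the chosen based family on the triple $\big(G.(y:A).(p:I(y)),\,I(y),\,p\big)$. It comes with a term of $M(y,p,p)$, which gives a term of $M(a,r,r)$. Transport along the first path gives a term of $M(a,r,g(a,r'))$. Transport along the second then gives a term of $M(a,r,g(a,f(a,r)))$.

Path induction for $(I,r)$ now gives a term of $M(y,p,g(y,f(y,p)))$, which is the type $p\rightsquigarrow g(y,f(y,p))$. The other homotopy is symmetric. ∎

## 3. The term model

Let $\Sigma$ be a set of symbols with finite arities. An **expression** is a variable or a tree $s(t_1,\dots,t_n)$, where $s$ has arity $n$ and the $t_i$ are expressions. There are no binders, and equality is equality of trees. We write $e[\sigma]$ for simultaneous substitution.

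A **sort** is an expression or an extra token $*$, which is fixed by substitution. A **declaration list** is a list $(x_1:A_1,\dots,x_n:A_n)$ of distinct variables paired with expressions. Suppose that each symbol $s$ of arity $n$ comes with a declaration list $\Theta_s=(x_1:A_1,\dots,x_n:A_n)$ and a sort $T_s$. Relative to a declaration list $\Gamma$:

* the **sort of** a variable is the expression declared for it;
* the **sort of** $s(t_1,\dots,t_n)$ is $T_s[t_1,\dots,t_n]$;
* the **expected sort** of the argument $t_i$ in $s(t_1,\dots,t_n)$ is $A_i[t_1,\dots,t_{i-1}]$.

Write $\Gamma\vdash e:T$ if the variables of $e$ are declared in $\Gamma$, every argument occurring anywhere in $e$ has its expected sort, and $e$ has sort $T$. We then call $e$ a *type* if $T=*$ and a *term* otherwise. A *sort over* $\Gamma$ is $*$ or a type over $\Gamma$.

A **context** is a declaration list in which each declared expression is a type over the preceding declarations. A **substitution** from $\Gamma$ to a context $(x_1:A_1,\dots,x_n:A_n)$ is a list $(t_1,\dots,t_n)$ with $\Gamma\vdash t_i:A_i[t_1,\dots,t_{i-1}]$ for all $i$. We call $\Sigma$ a **signature** if every $\Theta_s$ is a context and $T_s$ is a sort over it.

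For a signature, the following two facts hold even when $\Gamma$ is only a declaration list.

* **(S1)** Whether $\Gamma\vdash e:T$ holds depends only on the declarations of the variables occurring in $e$.
* **(S2)** If $\Theta\vdash e:T$ and $\sigma:\Gamma\to\Theta$, then $\Gamma\vdash e[\sigma]:T[\sigma]$.

The first is immediate. The second follows by induction on $e$: for a variable it is the definition of a substitution, and for an application it follows from associativity of substitution.

Hence contexts, substitutions, types and terms form a contextual CwF $\mathcal D(\Sigma)$, in which context extension appends a declaration. Formally, its contexts have variables $x_1,x_2,\dots$ in this order, and we rename silently.

**Lemma 2.** *For every CwF $\mathcal C$ there are a signature $\Sigma$ and a trivial fibration $F:\mathcal D(\Sigma)\to\mathcal C$.*

*Proof.* A *telescope* of $\mathcal C$ is a finite list of types that successively extend the terminal object. A morphism into the resulting object is a tuple of suitably typed terms.

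Suppose that each symbol $s$ of a signature is labelled with a telescope $V_s$, whose length is the arity of $s$, and with a type or term $c_s$ over $V_s$. For a telescope $V$, define a partial interpretation by
$$|x_i|_V=\text{the $i$-th variable of }V,\qquad |s(\vec t\,)|_V=c_s\big[\,|\vec t\,|_V\big].$$
The second value is defined when the $|t_i|_V$ are defined and form a morphism $V\to V_s$. Induction on $e$ gives
$$|e[\sigma]|_V=|e|_W\big[\,|\sigma|_V\big]\tag{2}$$
whenever $|e|_W$ is defined and $|\sigma|_V$ is a morphism $V\to W$. In particular, interpretation commutes with weakening.

Define $F$, partially for now, by sending the empty context to the empty telescope and putting $F(\Gamma,x:A)=F\Gamma.|A|_{F\Gamma}$. For $e$ over $\Gamma$, put $Fe=|e|_{F\Gamma}$. Say that $c$ *has sort* $FT$ if either $T=*$ and $c$ is a type, or $FT$ is defined and $c$ is a term of that type. Call the labelling *correct* if, for every $s$, we have $F\Theta_s=V_s$ and $c_s$ has sort $FT_s$.

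Assume that the labelling is correct. We claim that if $F\Gamma$ is defined and $\Gamma\vdash e:T$, then $Fe$ is defined and has sort $FT$. We use induction on $e$. For a variable, the claim follows from weakening. For $s(\vec t\,)$, the induction hypothesis and (2) show, successively in $i$, that $Ft_i$ has type $(FA_i)[Ft_1,\dots,Ft_{i-1}]$. So $F\vec t$ is a morphism to $V_s$, and $c_s[F\vec t\,]$ has sort $F(T_s[\vec t\,])$ by (2).

By induction on length, $F$ is therefore defined on all contexts. It preserves substitution and composition by (2), and the remaining CwF structure by definition. So it is a morphism of CwFs.

Now start with $\Sigma_0=\emptyset$. Form $\Sigma_{k+1}$ by adding to $\Sigma_k$ one new symbol $s$ for each triple $(\Theta,T,c)$, where $\Theta$ is a context of $\mathcal D(\Sigma_k)$, $T$ is a sort over it, and $c$ has sort $FT$ over $F\Theta$. Put
$$(\Theta_s,\,T_s,\,V_s,\,c_s)=(\Theta,\,T,\,F\Theta,\,c).$$
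Adding symbols changes neither the typing nor the interpretation of old expressions. So each $\Sigma_k$, and their union $\Sigma$, is a correctly labelled signature.

Any lifting problem $(\Theta,T,c)$ for $F:\mathcal D(\Sigma)\to\mathcal C$ mentions finitely many symbols, so it receives a symbol $s$ at some first stage. Then $s(x_1,\dots,x_n)$ is a lift of $c$. ∎

## 4. Generic contexts

Fix a signature, a context $(\Omega,\Delta)$ with $\Delta=(y_1:B_1,\dots,y_m:B_m)$, and a sort $T$ over it. For a context $\Gamma$, with variables distinct from the $y_j$, put
$$X(\Gamma)=\{(\rho,e)\ \mid\ \rho:\Gamma\to\Omega\ \text{ and }\ \Gamma,\Delta[\rho]\vdash e:T[\rho]\}.$$
Substitutions act on these pairs, fixing the $y_j$, so $X$ is a presheaf.

**Lemma 3.** *To each $\xi\in X(\Gamma)$ one can assign a context $\Gamma^\circ$ and an element $\xi^\circ\in X(\Gamma^\circ)$ such that:*

1. *there is a unique $\pi:\Gamma\to\Gamma^\circ$ with $\xi^\circ[\pi]=\xi$;*
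2. *for every $\sigma:\Gamma'\to\Gamma$, the elements $\xi$ and $\xi[\sigma]$ are assigned the same pair $(\Gamma^\circ,\xi^\circ)$.*

By uniqueness, the substitution belonging to $\xi[\sigma]$ is then $\pi\circ\sigma$.

*Proof.* Write $\xi=(\rho,e)$. Call the $y_j$ *bound variables* and all other variables *parameters*. An expression is *$y$-free* if it contains no bound variable.

A **pattern** for $\xi$ is a list of expressions $E=(\vec r,e')$ such that $E[\pi]=\xi$ for some assignment $\pi$ of $y$-free expressions to the parameters of $E$. If $T=*$, we also require that $e'$ is not a variable. The assignment $\pi$ is determined by $E$ and $\xi$. A pattern need not be well typed.

Every occurrence of a subexpression in $E$ has an expected sort. For arguments of symbols this was defined in Section 3. For the entry $r_i$ it is the $i$-th type of $\Omega$ with $r_1,\dots,r_{i-1}$ substituted, and for $e'$ it is $T[\vec r\,]$. In every case:

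> (†) The parameters in the expected sort of an occurrence all appear in $E$ to the left of that occurrence.

Let $\Gamma_E$ list the parameters of $E$ in order of first occurrence, each declared with the expected sort of its first occurrence. This sort is never $*$. The **constraints** of $E$ are the equations
$$\operatorname{sort}(t)=\operatorname{expected}(t),$$
one for each occurrence $t$ in $E$, with sorts computed in the declaration list $(\Gamma_E,\Delta[\vec r\,])$. They involve only parameters of $E$.

**Step 1: the constraints become true after applying $\pi$.** Each occurrence $t$ in $E$ determines an occurrence $t[\pi]$ in $\xi$, whose sort we compute in $(\Gamma,\Delta[\rho])$. Expected sorts commute with substitution and $\xi$ is well typed, so
$$\operatorname{expected}(t)[\pi]=\operatorname{sort}(t[\pi]).\tag{3}$$
We also have $\operatorname{sort}(t)[\pi]=\operatorname{sort}(t[\pi])$. For an application or a bound variable, this is associativity of substitution. For a parameter, it is (3) at the first occurrence of that parameter.

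**Step 2: if a constraint fails, a parameter can be eliminated.** Let $L=R$ be the first constraint whose two sides are different trees, and consider the leftmost position at which their labels differ. Since $L[\pi]=R[\pi]$, one of the two subexpressions at this position is a parameter $v$. If both are, let $v$ be the one in $L$. The other subexpression $u$ satisfies $u\ne v$ and $u[\pi]=\pi(v)$.

The parameter $v$ does not occur in $u$, since otherwise $u[\pi]$ would be larger than $\pi(v)$. Hence $E[v:=u]$ has one parameter fewer than $E$. It is still a pattern for $\xi$, because
$$E[v:=u][\pi]=E[\pi]=\xi.$$
Note that *$v$ and $u$ are determined by $E$ alone*.

This step is constructive. When we compare $L$ with $R$, two symbols met at the same position are automatically equal, because $L[\pi]=R[\pi]$. So we can decide whether a constraint fails without deciding equality of symbols.

**Step 3: if all constraints hold, then $\Gamma_E$ is a context, $E\in X(\Gamma_E)$ and $\pi:\Gamma\to\Gamma_E$.** The constraints say that, in $(\Gamma_E,\Delta[\vec r\,])$, every subexpression of $E$ is well typed and has its expected sort. By (S2), every expected sort other than $*$ is therefore a type over this list.

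Let $v:A$ be a declaration of $\Gamma_E$. By (3), $A[\pi]$ is the sort of $\pi(v)$. This is a $y$-free subexpression of $\xi$, so its sort is $y$-free too, and (S1) gives
$$\Gamma\vdash\pi(v):A[\pi].\tag{4}$$
Since $A[\pi]$ is $y$-free, so is $A$. By (†) and (S1), $A$ is thus a type over the declarations preceding $v$.

Hence $\Gamma_E$ is a context, and (4) says that $\pi$ is a substitution $\Gamma\to\Gamma_E$. Finally, $\vec r$ is $y$-free because $\vec r\,[\pi]=\rho$. So $\vec r:\Gamma_E\to\Omega$ and $E\in X(\Gamma_E)$.

**Step 4: the construction.** The **skeleton** of $\xi$ is the pattern obtained by replacing the maximal occurrences of $y$-free *terms* in $\xi$ by distinct parameters $v_1,v_2,\dots$, from left to right. Start with the skeleton and repeat Step 2 until all constraints hold. The loop stops because the number of parameters decreases. Let $E$ be the result, and put
$$(\Gamma^\circ,\xi^\circ)=(\Gamma_E,E).$$
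Step 3 gives assertion 1. The substitution $\pi$ is unique because every variable of $\Gamma_E$ occurs in $E$.

A substitution $\sigma$ changes $\xi$ only inside its maximal $y$-free terms, and these remain maximal $y$-free terms. So $\xi$ and $\xi[\sigma]$ have the same skeleton. The result of the loop depends only on the skeleton, which gives assertion 2. ∎

**Example** (with symbols from [2]). Take a type $U$, a family $Y(x)$ over $x:U$, and operations $f(x):U$, $g(x,y):U$ and $h(x,y):Y(f(x))$, where $y:Y(x)$. Let $\Omega=(x:U)$, $\Delta=(y:Y(x))$ and $T=*$. For any term $t:U$, the element
$$\big(t,\ Y(g(f(t),h(t,y)))\big)\quad\text{has skeleton}\quad\big(v_1,\ Y(g(v_2,h(v_3,y)))\big).$$
The failing constraints are $Y(f(v_3))=Y(v_2)$ and $Y(v_1)=Y(v_3)$. The loop substitutes $v_2:=f(v_3)$ and $v_1:=v_3$, leaving the context $(v_3:U)$.

## 5. Proof of the Theorem

Let $F:\mathcal D=\mathcal D(\Sigma)\to\mathcal C$ be the trivial fibration of Lemma 2.

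**Formation and reflexivity.** Let $S$ be a symbol with $T_S=*$, let $\theta$ list the variables of $\Theta_S$, and put $\Omega_S=(\Theta_S,\,x:S(\theta))$. Lift the chosen based family on $(F\Omega_S,F(S(\theta)),Fx)$ along $F$. This gives a type $\mathsf{Id}_S(y)$ over $(\Omega_S,\,y:S(\theta))$ and a term $\mathsf{refl}_S:\mathsf{Id}_S(x)$.

Every type of $\mathcal D$ is uniquely of the form $S(\vec t\,)$. So a pair $(A,a)$ with $\Gamma\vdash a:A$ is the same thing as such a symbol $S$ together with a substitution $\rho=(\vec t,a):\Gamma\to\Omega_S$. Define
$$\mathsf{Id}(A,a,b)=\mathsf{Id}_S[\rho,b],\qquad \mathsf{refl}(A,a)=\mathsf{refl}_S[\rho].$$
These operations are stable, since substituting along $\sigma$ keeps $S$ and replaces $\rho$ by $\rho\circ\sigma$.

**Weak preservation.** The based family $\big(F(\mathsf{Id}(A,a,y)),F(\mathsf{refl}(A,a))\big)$ is the reindexing of a chosen one along $F\rho$, so it has path induction. By Lemma 1, the canonical map into it from $I_{F\Gamma,FA,Fa}$ is an equivalence.

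**An eliminator, not yet stable.** Let $(A,a,P,d)$ be elimination data over a context $\Gamma$ of $\mathcal D$, and put $B=P(a,\mathsf{refl})$. The path induction just mentioned gives a term of $FP$, which we lift to a term $j(y,p):P(y,p)$. It also gives a term of
$$Fd\rightsquigarrow F(j(a,\mathsf{refl})).$$
Consider the type $Q(w)=F(\mathsf{Id}(B,w,d))$ over $F\Gamma.(w:FB)$. Since $\mathsf{Id}$ is stable, $F(\mathsf{refl}(B,d))$ is a term of $Q(Fd)$. Transport gives a term of
$$Q\big(F(j(a,\mathsf{refl}))\big)=F\big(\mathsf{Id}(B,\,j(a,\mathsf{refl}),\,d)\big),$$
which we lift to a term $b$ of $\mathcal D$. We have thus assigned to every $(\Gamma,A,a,P,d)$ terms $j$ and $b$ of the types required in (1).

**The stable eliminator.** For each $S$, apply Lemma 3 with
$$\Omega=\Omega_S,\qquad \Delta=(y:S(\theta),\ p:\mathsf{Id}_S(y)),\qquad T=*.$$
Then $X(\Gamma)$ is exactly the set of triples $(A,a,P)$ over $\Gamma$ in which $A$ has head symbol $S$.

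Given elimination data $(A,a,P,d)$ over $\Gamma$, the lemma provides $(A^\circ,a^\circ,P^\circ)$ over $\Gamma^\circ$ and $\pi:\Gamma\to\Gamma^\circ$. Let $j^\circ$ and $b^\circ$ be the terms assigned in the previous paragraph to the data $(A^\circ,a^\circ,P^\circ,z)$ over the context
$$\Xi=\big(\Gamma^\circ,\ z:P^\circ(a^\circ,\mathsf{refl})\big).$$
Since $\mathsf{Id}$ and $\mathsf{refl}$ are stable, $(\pi,d)$ is a substitution $\Gamma\to\Xi$. It takes $(A^\circ,a^\circ,P^\circ,z)$ to $(A,a,P,d)$. Hence
$$J=j^\circ[\pi,d],\qquad \beta=b^\circ[\pi,d]$$
have the types required in (1).

Now substitute the data along $\sigma:\Gamma'\to\Gamma$. By Lemma 3, the context $\Xi$ and the terms $j^\circ,b^\circ$ do not change, while $(\pi,d)$ becomes $(\pi\circ\sigma,d[\sigma])=(\pi,d)\circ\sigma$. So $J$ and $\beta$ commute with substitution. This proves the Theorem. ∎

## 6. Other type formers

Bocquet indicates in [2, Section 5] how to treat other weak type formers. Besides the trivial fibration, the property of $\mathcal D$ used there is that its *polynomial sorts are familially representable*. Our model has this property too, so those indications apply to it unchanged.

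Let $Q$ be a presheaf on $\mathcal D(\Sigma)$. Suppose that each $q\in Q(\Gamma)$ is assigned, naturally in $\Gamma$, a context extension $(\Gamma,\Delta_q)$ and a sort $T_q$ over it. Put
$$Q'(\Gamma)=\{(q,e)\mid q\in Q(\Gamma)\ \text{ and }\ \Gamma,\Delta_q\vdash e:T_q\}.$$
The presheaves of elements of closed polynomial sorts are those obtained from the terminal presheaf by finitely many steps $Q\mapsto Q'$.

**Corollary 4.** *For every signature $\Sigma$, each of these presheaves is familially representable, that is, a coproduct of representables.*

*Proof.* Lemma 3 says that $X\cong\coprod\operatorname{Hom}(-,\Gamma^\circ)$, where the coproduct ranges over the pairs $(\Gamma^\circ,\xi^\circ)$ that are assigned to themselves. If $Q\cong\coprod_i\operatorname{Hom}(-,\Omega_i)$, then by the Yoneda lemma $Q'$ is a coproduct of presheaves of the form $X$, one for each $i$. The terminal presheaf is representable, so the claim follows by induction. ∎
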